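\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TFVS}{\mathsf{TFVS}}
\newcommand{\OPT}{\operatorname{OPT}}

\title{An Elementary $(2+\varepsilon)$-Approximation for Weighted Feedback
Vertex Set in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit deterministic approximation of weighted feedback vertex set in
tournaments.  Li and Wu proved that ratio $2+1/k$ is achievable in time
$n^{2^{O(k)}}$.  We give a short, self-contained proof of their theorem, which
also lowers the running time to $O(n^{k+2})$ arithmetic operations.  The proof
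rests on one observation.  The obvious recursion for a heaviest transitive
subtournament, which guesses the first vertex and passes to its
out-neighbors, meets at most $n^k+1$ distinct subproblems unless the
tournament contains an explicit configuration of $2k+1$ vertices, of which
every feedback vertex set contains at least $k$.  Local ratio removes these
configurations.  The same recursion solves the problem exactly in
$\mathcal B_7$-free tournaments with $O(n^5)$ operations, improving the
$O(n^7)$ bound of Li and Wu.
\end{abstract}

\section{Introduction}

A tournament is a digraph with exactly one arc between any two distinct
vertices.  In weighted feedback vertex set in tournaments, or weighted $\TFVS$,
the vertices carry nonnegative weights, and the task is to destroy all directed
cycles by deleting vertices of least total weight.

Since it suffices to destroy the directed triangles, ratio $3$ is easy.  Cai,
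Deng, and Zang~\cite{cai2001} reached $5/2$; Mnich, Vassilevska Williams, and
V\'egh~\cite{mnich2016} reached $7/3$; and Ghorbani and
Mnich~\cite{ghorbani2026} reached $9/4$.  Lokshtanov et
al.~\cite{lokshtanov2021} achieved ratio $2$ using either randomization or
quasi-polynomial time.  Li and Wu~\cite{li2026} then gave, for each fixed
$k\geq2$, a deterministic $(2+1/k)$-approximation in time $n^{2^{O(k)}}$.  Most
recently, Modak and Saurabh~\cite{modak2026} obtained ratio $2$ in
deterministic polynomial time.  They also report an independent
$(2+\varepsilon)$-approximation by Ghorbani and Mnich; we have not seen that
work, and the comparison below does not cover it.

The proof of Li and Wu goes through the triangle graph, whose edges are the
arcs lying in directed triangles.  It imports two structural results about this
graph from~\cite{ghorbani2026}, applies Dilworth's theorem, runs a dynamic
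program over the resulting chains, and needs two kinds of obstruction when the
chains are too many.  The theorem of Modak and Saurabh is stronger, and its
proof is more involved.  It recursively cuts the tournament along a degree
order, bounds the branching by VC-dimension and Haussler's packing lemma, and
treats weights in a separate step.

This paper proves the theorem of Li and Wu from first principles, using none of
these tools.  The exponent of the running time drops from $2^{O(k)}$ to $k+2$.

The change that makes this possible is the choice of state in the dynamic
program.  We build a transitive set from first vertex to last and remember only
which vertices can still be appended, namely the common out-neighbors of those
already chosen.  If $k$ chosen vertices always suffice to define this set,
there are at most $n^k+1$ states.  If $k+1$ are needed, then each of the first
$k$ excludes a vertex that the others allow.  The $k+1$ chosen vertices and the
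$k$ excluded ones already form the obstruction that local ratio requires.

Several ingredients have precedents.  Removing small obstructions and solving
the remainder exactly is the plan of both~\cite{cai2001} and~\cite{li2026}, and
the weight subtraction is the local-ratio method of Bar-Yehuda and
Even~\cite{baryehuda1981}.  The closest relative of our obstruction is the
result of Ghorbani and Mnich~\cite[Theorem~10]{ghorbani2026} used by Li and Wu:
a transitive set of $2^{k-1}+1$ vertices whose arcs all lie in directed
triangles forces a subtournament on $2k+1$ vertices that needs $k$ deletions.
Branching on the first vertex is the classical way to count maximal transitive
subtournaments~\cite{moon1971,gaspers2013}.  Finally, bounding the number of
neighborhoods by means of private witnesses is familiar from graph cuts with no
large induced matching~\cite{belmonte2013}.

Section~\ref{sec:prelim} fixes notation and defines the obstruction, which we
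call a comb.  Section~\ref{sec:dp} solves tournaments without combs, and
Section~\ref{sec:obstruction} shows that a comb forces $k$ deletions.
Section~\ref{sec:algorithm} combines the two facts into the approximation
algorithm, and Section~\ref{sec:complexity} counts its operations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Transitive sets and feedback vertex sets}

Let $T$ be a tournament on a set $V$ of $n\geq1$ vertices, and let
$w\colon V\to\mathbb Q_{\geq0}$ have binary encoding length $\langle w\rangle$.
For $X\subseteq V$, we denote the total weight of $X$ by $w(X)$ and the
subtournament it induces by $T[X]$.

A set of vertices is \emph{transitive} if it can be listed as $p_1,\ldots,p_m$
with $p_i\to p_j$ for all $i<j$; equivalently, it induces no directed cycle.  A
\emph{feedback vertex set} (FVS) is the complement of a transitive set.  In
particular, an FVS meets every directed triangle.  The least weight of an FVS
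is $\OPT(T,w)$.

\begin{definition}[Common out-neighborhood]
For $P\subseteq V$, let
\[
  N(P)=\{v\in V: p\to v\text{ for every }p\in P\}.
\]
Thus $N(\emptyset)=V$.  We abbreviate $N(\{v\})$ to $N(v)$.
\end{definition}

\subsection{Combs}

From now on, $k\geq1$ is an integer.

\begin{definition}[Comb]
A \emph{$k$-comb} consists of vertices $p_1,\ldots,p_{k+1}$, called its
\emph{spine}, and vertices $x_1,\ldots,x_k$ such that
\begin{equation}\label{eq:comb}
  p_i\to p_j\to x_i\to p_i
  \qquad\text{for all }1\leq i<j\leq k+1.
\end{equation}
\end{definition}

For example, a $1$-comb is a directed triangle.  The $2k+1$ vertices of a
$k$-comb are automatically distinct.  Indeed, the spine is a transitive set of
size $k+1$ with last vertex $p_{k+1}$, and no $x_i$ lies in it because
$p_{k+1}\to x_i$.  For $i<j\leq k$ we have $x_j\to p_j\to x_i$, so
$x_i\neq x_j$.

\section{Exact solution without combs}\label{sec:dp}

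\begin{lemma}\label{lem:dp}
If $T$ has no $k$-comb, then a minimum-weight FVS of $T$ can be found with
$O(n^{k+2})$ operations.
\end{lemma}

\begin{proof}
For $U\subseteq V$, let $F(U)$ be the largest weight of a transitive subset of
$U$.  A nonempty set is transitive exactly when it consists of a vertex $v$ and
a transitive subset of $N(v)$.  Hence $F(\emptyset)=0$, and for
$U\neq\emptyset$,
\begin{equation}\label{eq:rec}
  F(U)=\max_{v\in U}\bigl\{w(v)+F\bigl(U\cap N(v)\bigr)\bigr\}.
\end{equation}
The recursion terminates because $v\notin N(v)$.  We claim that, started at
$V=N(\emptyset)$, it never leaves the family
\[
  \mathcal U=\{N(P): P\text{ is transitive and }|P|\leq k\}.
\]

Let $U=N(P_0)$, where $P_0$ is transitive and $|P_0|\leq k$, and let $v\in U$.
Then $P=P_0\cup\{v\}$ is transitive and $U\cap N(v)=N(P)$.  Suppose that
$N(P)\notin\mathcal U$.  Then $|P|=k+1$; list $P$ in transitive order as
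$p_1,\ldots,p_{k+1}$.  For each $i\leq k$, the set $N(P\setminus\{p_i\})$
contains $N(P)$ and belongs to $\mathcal U$, so there is a vertex
\[
  x_i\in N(P\setminus\{p_i\})\setminus N(P).
\]
This means that $p_j\to x_i$ for all $j\neq i$, while $p_i\to x_i$ fails.  Also
$x_i\neq p_i$, since $p_i\to p_{k+1}\to x_i$.  Therefore $x_i\to p_i$, and
\eqref{eq:comb} holds.  We have found a $k$-comb, and this contradiction proves
the claim.

Now evaluate $F(V)$ by~\eqref{eq:rec}, storing each value so that no set is
processed twice.  At most $|\mathcal U|\leq n^k+1$ sets occur, each with at
most $n$ choices of $v$.  If sets are kept as $n$-bit strings in a binary trie,
forming and looking up $U\cap N(v)$ takes $O(n)$ operations.  The total is
$O(n^{k+2})$.  Following the maximizing choices from $V$ yields a heaviest
transitive set, and we return its complement.
\end{proof}

\section{The comb as a constant-size obstruction}\label{sec:obstruction}

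\begin{lemma}\label{lem:comb}
Every FVS contains at least $k$ vertices of every $k$-comb.
\end{lemma}

\begin{proof}
Let $S$ be an FVS.  If $S$ contains the whole spine, we are done.  Otherwise
let $j$ be the largest index with $p_j\notin S$.  Then $S$ contains
$p_{j+1},\ldots,p_{k+1}$.  For each $i<j$ it also contains $p_i$ or $x_i$,
because it meets the triangle $p_i\to p_j\to x_i\to p_i$.  This gives
$(k+1-j)+(j-1)=k$ distinct vertices.
\end{proof}

As an aside, the two lemmas improve the exact algorithm of~\cite{li2026}.
Following that paper, call a tournament $\mathcal B_{2k+1}$-free if each of its
subtournaments on $2k+1$ vertices has an FVS of size less than $k$.

\begin{corollary}\label{cor:free}
Weighted $\TFVS$ in $\mathcal B_{2k+1}$-free tournaments can be solved exactly
with $O(n^{k+2})$ operations.  For $\mathcal B_7$-free tournaments the bound is
$O(n^5)$.
\end{corollary}

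\begin{proof}
By Lemma~\ref{lem:comb}, the subtournament induced by a $k$-comb has no FVS of
size less than $k$.  So there is no $k$-comb, and Lemma~\ref{lem:dp} applies.
\end{proof}

\section{The algorithm and its analysis}\label{sec:algorithm}

The algorithm maintains residual weights $w'$, initially equal to $w$.  At all
times, $W$ denotes the set $\{v\in V:w'(v)>0\}$.

\begin{description}[leftmargin=3.4cm,style=nextline]
\item[Reduction phase.]
While $T[W]$ has a $k$-comb, take the vertex set $Q$ of one, and subtract
$\Delta=\min_{v\in Q}w'(v)$ from the residual weight of every vertex of $Q$.

\item[Exact phase.]
Use Lemma~\ref{lem:dp} to find an FVS $S'$ of $T[W]$ of minimum residual
weight.  Return $S=S'\cup(V\setminus W)$.
\end{description}

Each reduction keeps $w'$ nonnegative and removes a vertex from $W$, so at most
$n$ reductions take place.

\begin{theorem}\label{thm:main}
For every integer $k\geq1$, the output $S$ is an FVS of $T$ and
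\[
  w(S)\leq\left(2+\frac1k\right)\OPT(T,w).
\]
\end{theorem}

\begin{proof}
The set $V\setminus S=W\setminus S'$ is transitive, so $S$ is an FVS.  Let $O$
be an FVS with $w(O)=\OPT(T,w)$, and put $\rho=2+1/k$.  The final residual
weights vanish outside $W$, and $O\cap W$ is an FVS of $T[W]$.  Hence
\[
  w'(S)=w'(S')\leq w'(O\cap W)=w'(O).
\]
Let $Q_t$ and $\Delta_t$ be the set and the amount used in the $t$-th
reduction.  By Lemma~\ref{lem:comb},
\[
  |S\cap Q_t|\leq 2k+1=\rho k\leq\rho\,|O\cap Q_t|.
\]
Adding back the subtracted weight, we obtain
\[
  w(S)=w'(S)+\sum_t\Delta_t|S\cap Q_t|
  \leq\rho\Bigl(w'(O)+\sum_t\Delta_t|O\cap Q_t|\Bigr)
  =\rho\,w(O).\qedhere
\]
\end{proof}

\section{Running time and the \texorpdfstring{$(2+\varepsilon)$}{(2+epsilon)}
guarantee}\label{sec:complexity}

Searching for combs among all $(2k+1)$-tuples already gives $n^{O(k)}$
operations, which is enough for the theorem of Li and Wu.  To reach
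$O(n^{k+2})$, we enumerate only the spines.  We may assume $k<n$, as otherwise
there is nothing to search.

Given a set $P$ of $k+1$ vertices, check that it is a transitive subset of $W$,
and list it in transitive order as $p_1,\ldots,p_{k+1}$.  For $i\leq k$, a
vertex $x\in W\setminus P$ can serve as $x_i$ exactly when $i$ is the largest
index with $x\to p_i$.  Thus $O(kn)$ operations either find a comb of $T[W]$
with spine $P$ or show that none exists.  Go through the sets $P$ once, and for
each perform reductions until this test fails.  Since $W$ only shrinks, a
failed test cannot succeed later, so no comb remains at the end.  At most $n$
tests succeed, and the reduction phase therefore takes
\[
  \left(\binom{n}{k+1}+n\right)\cdot O(kn)=O(n^{k+2})
\]
operations.  Lemma~\ref{lem:dp} gives the same bound for the exact phase.

For the bit complexity, first multiply the weights by the product of their
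denominators.  Every weight computed afterwards is an integer between $0$ and
the scaled value of $w(V)$, and so has $O(\langle w\rangle)$ bits.  The
algorithm of Theorem~\ref{thm:main} thus runs in time
$n^{k+2}\operatorname{poly}(\langle w\rangle)$.

\begin{corollary}\label{cor:epsilon}
Let $\varepsilon>0$.  Weighted $\TFVS$ can be approximated deterministically
within a factor of $2+\varepsilon$ in time
\[
  n^{\lceil1/\varepsilon\rceil+2}\operatorname{poly}(\langle w\rangle).
\]
\end{corollary}

\begin{proof}
Run the algorithm with $k=\lceil1/\varepsilon\rceil$.
\end{proof}

\section{Discussion}

The ratio in Theorem~\ref{thm:main} is tight for this algorithm.  If $T$ is a
single $k$-comb with unit weights, all $2k+1$ vertices are returned, although
$\{x_1,\ldots,x_k\}$ is an FVS.  In particular, the argument does not recover
the factor two of Modak and Saurabh~\cite{modak2026}.  It would be interesting
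to know whether their theorem has a comparably short proof.

\end{document}
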